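\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=0.9in]{geometry}

\newcommand{\EE}{{\mathcal E}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\oK}{\overline K}
\newcommand{\tG}{\widetilde G}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}[theorem]{Open problem}
\numberwithin{equation}{section}

\begin{document}

\title[Periodic local minimizers of integro-differential energies]
{Periodic local minimizers of integro-differential energies: symmetry, oscillation, and counterexamples}
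\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabr\'e, Csat\'o, and Mas proved that periodic constrained minimizers of semilinear integro-differential energies in $\R$ are even and monotone in half their period, up to a translation. We prove the same for every \emph{local} constrained minimizer, with potential and constraint merely continuous, and for every periodic solution of Morse index at most one. These results hold for the fractional Laplacian and for all log-convex kernels comparable to its kernel. They rest on an oscillation theorem for the second periodic eigenfunction whose proof uses no extension problem.

In contrast with global minimizers, local ones can lose all symmetry if the periodized kernel is only decreasing, or if the kernel is log-convex and two constraints are imposed. For the fractional Laplacian of order less than one, they can lose it under three constraints.
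\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetry of local constrained minimizers}

A nonconstant $2L$-periodic solution of the ODE $-u''=f(u)$ with $k$ maxima per period has Morse index at least $2k-1$, by Sturm's theorem applied to $u'$. Hence a solution which minimizes the energy locally, under one integral constraint, has a single maximum per period, and it is even about that point. For the corresponding fact with Neumann conditions, see Carr, Gurtin, and Slemrod~\cite{CGS}.

Consider now $(-\Delta)^su=f(u)$ in $\R$, with $0<s<1$. Let $c_s|x-y|^{-1-2s}$ be the kernel of $(-\Delta)^s$. The energy for $2L$-periodic functions is
\[
E(v):=\frac{c_s}{4}\int_{-L}^Ldx\int_\R dy\,\frac{|v(x)-v(y)|^2}{|x-y|^{1+2s}}-\int_{-L}^LG(v).
\]
We call a $2L$-periodic function \emph{symmetric decreasing} if one of its translates agrees a.e.\ with an even function which is nonincreasing in $(0,L)$. Cabr\'e, Csat\'o, and Mas \cite[Theorem 1.1]{CCM} proved that, for $G,\tG\in C^1(\R)$, every bounded minimizer of $E$ with $\int_{-L}^L\tG(v)$ prescribed is symmetric decreasing. They asked whether other periodic solutions share this property; see also \cite[Section 5]{Cabre}.

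Their proof uses the case of equality in a periodic P\'olya-Szeg\H o inequality. That inequality appears also in Claassen and Johnson~\cite{CJ}, and Csat\'o and Mas~\cite{CM} extended it, with its equality cases, to $W^{s,p}$ and to higher dimensions. Since a function may be far from its rearrangement, this method needs \emph{global} minimality. Our first result removes that requirement.

Let $H^s$ be the Sobolev space of $2L$-periodic functions. We say that $u\in H^s\cap L^\infty$ is a \emph{local constrained minimizer} of $E$ if, for some $r>0$,
\begin{equation}\label{locmin}
E(u)\le E(v)\quad\text{whenever } v\in H^s\cap L^\infty,\quad \|v-u\|_{H^s}\le r,\quad \int_{-L}^L\tG(v)=\int_{-L}^L\tG(u).
\end{equation}
The \emph{Morse index} of a $2L$-periodic solution is the number of negative eigenvalues of the linearized operator acting on $2L$-periodic functions.

\begin{theorem}\label{thm:frac}
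Let $L>0$ and $0<s<1$.
\begin{itemize}
\item[$(a)$] If $G$ and $\tG$ are continuous, then every local constrained minimizer of $E$ is symmetric decreasing.
\item[$(b)$] Let $f\in C^{1+\delta}(\R)$ for some $\delta>0$, and let $u$ be a nonconstant bounded $2L$-periodic solution of $(-\Delta)^su=f(u)$ with Morse index at most one. Then, after a translation, $u$ is even and $u'<0$ in $(0,L)$.
\end{itemize}
\end{theorem}

In $(a)$ there may be no Euler-Lagrange equation, and the minimizer need be neither continuous nor isolated. Part $(b)$ covers every solution whose second variation is nonnegative on a hyperplane.

\subsection{The result for general nonlocal operators}

Let $K:(0,+\infty)\to(0,+\infty)$ satisfy
\begin{equation}\label{bounds}
\lambda\,t^{-1-2s}\le K(t)\le\Lambda\,t^{-1-2s}\quad\text{for all }t>0,
\end{equation}
where $0<\lambda\le\Lambda$. Following \cite{CCM}, set
\[
\LL_Kv(x):=\text{P.V.}\!\int_\R dy\,\big(v(x)-v(y)\big)K(|x-y|),\qquad \oK(t):=\sum_{k\in\Z}K(|t+2kL|),
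\]
\[
[v]_K^2:=\frac12\int_{-L}^Ldx\int_{-L}^Ldy\,|v(x)-v(y)|^2\,\oK(x-y),\qquad
\EE_K(v):=\frac12[v]_K^2-\int_{-L}^LG(v).
\]
Local constrained minimizers of $\EE_K$ are defined as in \eqref{locmin}. The following is our main result. It contains Theorem~\ref{thm:frac}, since $t^{-1-2s}$ is log-convex.

\begin{theorem}\label{thm:main}
Let $L>0$, $0<s<1$, and let $K$ satisfy \eqref{bounds}.
\begin{itemize}
\item[$(a)$] Let $G$ and $\tG$ be continuous, and assume one of the following:
\begin{itemize}
\item[(A)] $\log K$ is convex in $(0,+\infty)$.
\item[(B)] $\oK''\ge\kappa$ in $(0,2L)$ in the sense of distributions, for some $\kappa>0$, and $\tG(t)=t$.
\end{itemize}
Then every local constrained minimizer of $\EE_K$ is symmetric decreasing.
\item[$(b)$] Assume {\rm(A)}, and let $f\in C^{1+\delta}(\R)$ for some $\delta>0$. Let $u$ be a nonconstant bounded $2L$-periodic solution of $\LL_Ku=f(u)$ with Morse index at most one. Then, after a translation, $u$ is even and $u'<0$ in $(0,L)$.
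\end{itemize}
\end{theorem}

The main tool is a substitute for Sturm's theorem. We say that a periodic function \emph{alternates} if it takes nonzero values of alternating signs at four points $x_1<x_2<x_3<x_4<x_1+2L$. Thus, a continuous function which does not alternate changes sign at most twice per period.

\begin{theorem}\label{thm:osc}
Let $K$ satisfy \eqref{bounds} and {\rm(A)}, and let $V$ be bounded and $2L$-periodic. Then no eigenfunction for the second $2L$-periodic eigenvalue of $\LL_K-V$ alternates.
\end{theorem}

For the fractional Laplacian, bounds of this type are due to Frank and Lenzmann~\cite{FL} on the line and to Hur and Johnson~\cite{HJ} in the periodic case. They come from Courant's nodal theorem for the local extension problem. A log-convex kernel need not be differentiable, and no such extension is available in general. Note also that Sturm's count can fail for the second eigenfunction of a nonlocal operator on an interval; see Andrews and Chen~\cite{AC}. We reduce Theorem~\ref{thm:osc} to a statement on matrices, which we prove by a deformation and a minimal support argument. These two devices are borrowed from the theory of the Colin de Verdi\`ere invariant \cite{vdH,LS}.

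Under the hypotheses of Theorem~\ref{thm:main}~$(a)$ there is no linearized operator. We therefore approximate $u$ by minimizers of smooth penalized problems, in the spirit of the selection principle of \cite{CL}. The penalization is nonlocal, but it is translation invariant, and its Hessian perturbs the kernel so little that the oscillation theorem still applies.

\subsection{Local minimizers without symmetry}

The rearrangement argument of \cite{CCM} applies to global minimizers whenever $\oK$ is decreasing in $(0,L)$, and under any number of constraints $\int\tG_j(v)=c_j$. One might hope for Theorem~\ref{thm:main} in the same generality. Both extensions are false.

\begin{theorem}\label{thm:counter}
Let $L>0$. In each of the cases below there exist a kernel $K$ satisfying \eqref{bounds}, smooth functions $G,\tG_1,\dots,\tG_\nu$, and a smooth local minimizer $u$ of $\EE_K$ under the corresponding $\nu$ constraints, such that $u$ is not even with respect to any point. Moreover, $u$ solves $\LL_Ku=f(u)$ for a smooth $f$ and has Morse index at most $\nu$.
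\begin{itemize}
\item[$(a)$] $0<s<1$, $\nu=1$, $\tG_1(t)=t$, $K$ is decreasing, and $\oK$ is decreasing in $(0,L)$.
\item[$(b)$] $0<s<1$, $\nu=2$, and $K$ is completely monotonic, hence log-convex.
\item[$(c)$] $0<s<1/2$, $\nu=3$, and $\LL_K=(-\Delta)^s$.
\end{itemize}
\end{theorem}

In case $(a)$, the kernel $\oK\chi_{(0,L)}$ gives the same energy and belongs to class $(iii)'$ of \cite[Theorem 1.4]{CCM}. Hence \cite[Corollary 1.5]{CCM} does not extend in full to local minimizers. Case $(b)$ shows that one constraint and Morse index one are optimal in Theorem~\ref{thm:main}. The following cases are not decided by our results.

\begin{openproblem}{\rm
For the fractional Laplacian itself, does Theorem~\ref{thm:frac} hold with two constraints and Morse index two? Can log-convexity be replaced by convexity in (A)?}
\end{openproblem}

Two constraints, mass and momentum, appear in the stability theory of periodic waves~\cite{HJ}.

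\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{s:osc} contains the oscillation theorem, in a form stable under perturbations of the kernel.
\item In Section~\ref{s:proof} we prove Theorem~\ref{thm:main}.
\item In Section~\ref{s:counter} we construct the examples of Theorem~\ref{thm:counter}.
\end{itemize}

By scaling we take $L=\pi$, and we work on $\T=\R/2\pi\Z$. Integrals without limits are over $\T$ or $\T^2$, and $\langle\cdot,\cdot\rangle_K$ is the bilinear form of $[\cdot]_K^2$. Under \eqref{bounds}, $\LL_K$ is a Fourier multiplier with symbol comparable to $|k|^{2s}$; see \cite[Lemma 3.1]{CCM}. Thus we may use $\|v\|_{L^2}^2+[v]_K^2$ as the squared norm of $H^s$, and $H^s$ is compactly embedded in $L^2$.

\section{An oscillation theorem for the second eigenfunction}\label{s:osc}

We begin with matrices. The indices $1,\dots,n$ are ordered cyclically, and a vector \emph{alternates} if four of its entries, taken in cyclic order, are nonzero and have alternating signs. Condition \eqref{add} below is, up to sign, the strict form of the inequalities of Kalmanson~\cite{Kal}.

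\begin{lemma}\label{l:matrix}
Let $A=(a_{ij})$ be a real symmetric $n\times n$ matrix, and let $v\in\R^n$. Then $v$ does not alternate in either of the following cases.
\begin{itemize}
\item[$(i)$] $Av=0$, $A$ has at most one positive eigenvalue, $a_{ij}>0$ for $i\ne j$, and
\begin{equation}\label{mult}
a_{ik}a_{jl}<a_{ij}a_{kl}\quad\text{for all distinct $i,j,k,l$ in cyclic order.}
\end{equation}
\item[$(ii)$] $x\cdot Ax\le0$ whenever $\sum x_i=0$, we have $\sum v_i=0$ and $v\cdot Av=0$, and
\begin{equation}\label{add}
a_{ik}+a_{jl}<a_{ij}+a_{kl}\quad\text{for all distinct $i,j,k,l$ in cyclic order.}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Consider $(i)$. Rotating the indices in \eqref{mult} gives also $a_{ik}a_{jl}<a_{jk}a_{li}$. Suppose that $(A,v)$ is a counterexample with $n$ minimal. The hypotheses on $A$ pass to principal submatrices. Hence, for any $n\times n$ matrix satisfying them, a null vector with a zero entry does not alternate. In particular, $v$ has no zero entry.

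\smallskip
\noindent\emph{Step 1: we may assume that $\dim\ker A\ge2$.}
Let $b_i:=e_i/v_i-e_{i+1}/v_{i+1}$, and let $B:=\sum b_i\otimes b_i$, where the sum runs over the indices with $v_iv_{i+1}<0$. There are at least four such indices, so $B$ is positive semidefinite of rank at least two. Also $Bv=0$. The off-diagonal entries of $B$ are nonnegative, and they vanish unless the two indices are adjacent. Adjacent pairs never appear on the left of \eqref{mult}. Thus $A+tB$ satisfies \eqref{mult} for all $t\ge0$.

Let $\mu_1(t)\ge\mu_2(t)\ge\cdots$ be its eigenvalues. We have $\mu_2(0)\le0$, and $\mu_2(t)>0$ for large $t$. Let $t_0$ be the largest $t$ with $\mu_2(t)\le0$. For $t>t_0$ we have $\mu_3(t)\ge0$, because $0$ is an eigenvalue. Hence $\mu_2(t_0)=\mu_3(t_0)=0$, and we replace $A$ by $A+t_0B$.

\smallskip
\noindent\emph{Step 2: the contradiction.}
Move from $v$ along another direction of $\ker A$ until some entry vanishes for the first time. This gives $z\in\ker A\setminus\{0\}$ with a zero entry and with $z_iv_i\ge0$ for all $i$. By minimality, $z$ does not alternate. Whenever $z_k=0$,
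\begin{equation}\label{row}
(Az^+)_k=(Az^-)_k,
\end{equation}
so $z$ takes both signs. Let $I^+$ and $I^-$ be the smallest disjoint arcs of indices containing the supports of $z^+$ and $z^-$.

Suppose that $z_k=0$ for some $k\in I^+$. Then $z=p-m+r$, where $p,m,r$ are nonnegative, nonzero, and supported in three consecutive arcs following $k$. Set $\alpha:=(Ap)_k$, $\beta:=(Ar)_k$, and $\gamma:=p\cdot Ar$. These numbers are positive, and $(Am)_k=\alpha+\beta$ by \eqref{row}. Summing \eqref{mult} and its rotated form, we get
\[
(\alpha+\beta)\gamma<\alpha\,(m\cdot Ar),\qquad(\alpha+\beta)\gamma<\beta\,(p\cdot Am).
\]
Since $Az=0$, it follows that
\[
p\cdot Ap=p\cdot Am-\gamma>\gamma\alpha/\beta,\qquad r\cdot Ar=m\cdot Ar-\gamma>\gamma\beta/\alpha.
\]
Thus $A$ is positive definite on the span of $p$ and $r$, which is impossible. So $z$ has no zero in $I^+$ and, likewise, none in $I^-$.

Suppose next that one of the two gaps between $I^+$ and $I^-$ contains two indices $k,l$, with $k$ on the side of $I^+$. Then \eqref{mult} gives $(Az^+)_l(Az^-)_k<(Az^+)_k(Az^-)_l$, contradicting \eqref{row}. Hence each gap contains at most one index. Since $v>0$ in $I^+$ and $v<0$ in $I^-$, the vector $v$ does not alternate. This contradiction proves $(i)$.

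\smallskip
In case $(ii)$ we may assume $v\neq 0$. We have $Av=\mu\mathbf 1$ for some $\mu\in\R$, where $\mathbf 1=(1,\dots,1)$. Choose $b$ with $b\cdot v=\mu$. The matrix $A-b\otimes\mathbf 1-\mathbf 1\otimes b+M\,\mathbf 1\otimes\mathbf 1$ annihilates $v$, is nonpositive on $\mathbf 1^\perp$, and satisfies \eqref{add}. For large $M$ its entries are positive and satisfy \eqref{mult}, so $(i)$ applies.
\end{proof}

The next lemma shows that $\oK$ satisfies these inequalities with room to spare. In the rest of this section, (B) refers only to the condition on $\oK$.

\begin{lemma}\label{l:kernel}
Assume \eqref{bounds} and either {\rm(A)} or {\rm(B)}. Then $\oK$ is decreasing in $(0,\pi)$, and there is $\eta>0$ with the following property. Let $R\in C^2(\T^2)$ be symmetric with $\|R\|_{C^2}<\eta$, and set $\KK(x,y):=\oK(y-x)+R(x,y)$. For distinct points $x_1,\dots,x_4$ in cyclic order, the numbers $\KK(x_i,x_j)$, $i\neq j$, are positive. They satisfy \eqref{mult} in case {\rm(A)}, and \eqref{add} in case {\rm(B)}.
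\end{lemma}

\begin{proof}
Assume (A). The function $k(t):=\sum_{j\ge0}K(t+2\pi j)$ is log-convex and tends to $0$ at infinity. Hence there is $\kappa\in(0,1)$ such that $k\ge\kappa$ and $-k'\ge\kappa k$ in $(0,2\pi+1)$. Moreover, $\oK(t)=k(t)+k(2\pi-t)$ for $0<t<2\pi$.

Suppose first that $k$ is smooth. Then $k''\ge(k')^2/k\ge\kappa|k'|\ge\kappa^2k\ge\kappa^3$, and so $1+\oK+|\oK'|\le C\oK''$ with $C=C(\kappa)$. Using $kk''\ge(k')^2$ and $k'\le0$, we also obtain
\[
\oK\,\oK''-(\oK')^2\ge k(t)k''(2\pi-t)+k(2\pi-t)k''(t)\ge\kappa\oK''.
\]
Therefore, if $\eta=\eta(\kappa)$ is small and $x<y<x+2\pi$, then $\KK>0$ and
\begin{align*}
\KK^2\,\partial_x\partial_y\log\KK
&=-\big(\oK\,\oK''-(\oK')^2\big)-R\oK''+\KK R_{xy}+\oK'(R_y-R_x)-R_xR_y\\
&\le(-\kappa+C\eta)\oK''\le-\kappa^4.
\end{align*}
For $x_1<x_2<x_3<x_4<x_1+2\pi$, integration gives
\[
\log\frac{\KK(x_1,x_3)\,\KK(x_2,x_4)}{\KK(x_2,x_3)\,\KK(x_1,x_4)}\le-\kappa^4\int_{x_1}^{x_2}dx\int_{x_3}^{x_4}dy\,\KK^{-2}<0.
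\]
This is \eqref{mult}, after rotating the labels. For a general $k$, apply the argument to $\int_\R dr\,k(t+r)\rho_\epsilon(r)$, where $\rho_\epsilon$ is a mollifier supported in $(0,\epsilon)$. This function is log-convex and admits the same $\kappa$ in $(0,2\pi)$, so the last inequality passes to the limit.

In case (B) we have $\partial_x\partial_y\KK\le-\kappa+\eta<0$, and we integrate in the same way. In both cases $\oK$ is strictly convex in $(0,2\pi)$ and symmetric about $\pi$, hence decreasing in $(0,\pi)$.
\end{proof}

\begin{proposition}\label{p:osc}
Let $K$ and $R$ be as in Lemma~\ref{l:kernel}, let $V\in L^\infty(\T)$, and set
\[
Q(\xi):=[\xi]_K^2-\int V\xi^2-\iint dx\,dy\,R(x,y)\xi(x)\xi(y).
\]
Let $\phi\in C^\alpha(\T)$, with $s<\alpha<1$, satisfy $Q(\phi,\xi)=0$ for all $\xi\in H^s$. In case {\rm(A)}, assume that $Q$ has at most one negative eigenvalue. In case {\rm(B)}, assume that $Q\ge0$ on functions of zero mean and that $\int\phi=0$. Then $\phi$ does not alternate.
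\end{proposition}

\begin{proof}
Suppose that $\phi$ alternates and $\|\phi\|_{L^2}=1$. Let $J_1,J_2,\dots$ be the components of $\{\phi\ne0\}$, of which there may be infinitely many. Let $\phi_i$ be the multiple of $\phi\chi_{J_i}$ with integral one. Denote by $X_N$ the span of the $\phi_i$ with $i\le N$, and by $X$ the closure of $\bigcup_NX_N$ in $H^s$. The restrictions of $\phi$ to unions of the $J_i$ are uniformly bounded in $C^\alpha$. Hence $\phi_i\in H^s$ and, by dominated convergence, $\phi^\pm\in X$. Every element of $X$ is a multiple of $\phi$ on each $J_i$. Consequently, every element of $X$ close enough to $\pm\phi$ in $L^2$ alternates. Below, orthogonality and eigenvalues refer to the $L^2$ product.

\smallskip
\noindent\emph{Step 1: reduction to a simple eigenvalue.}
In case (A) we have $Q(|\phi|)=-4\iint\KK\,\phi^+(x)\phi^-(y)<0$. Thus $Q|_X$ has exactly one negative eigenvalue $\mu_1$, and we let $\psi$ be its eigenfunction. In case (B), set $\psi:=1$. In both cases $Q\ge0$ on $Y:=X\cap\psi^\perp$. The null space $Y_0$ of $Q|_Y$ is finite dimensional and contains $\phi$.

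Choose $\zeta\in C^\infty(\T)$ orthogonal to $\psi$ and to $Y_0\cap\phi^\perp$, with $\int\zeta\phi\ne0$. For $\epsilon>0$ set $Q_\epsilon(\xi):=Q(\xi)-\epsilon(\int\zeta\xi)^2$. Then $Q_\epsilon|_Y$ has exactly one negative eigenvalue $\mu_\epsilon$, and $\mu_\epsilon\ge-\epsilon\|\zeta\|_{L^2}^2$. Its normalized eigenfunction $\xi_\epsilon$ is orthogonal to $Y_0\cap\phi^\perp$ and satisfies $Q(\xi_\epsilon)\le\epsilon\|\zeta\|^2_{L^2}$. Since $Q$ is coercive on $Y\cap Y_0^\perp$, we have $\xi_\epsilon\to\phi$ in $L^2$ as $\epsilon\downarrow0$, up to sign.

Fix $\epsilon$ so small that $\xi_\epsilon$ alternates, that $\|R+\epsilon\zeta\otimes\zeta\|_{C^2}<\eta$, and, in case (A), that $\mu_\epsilon>\mu_1$. In case (A), $\psi$ is still an eigenfunction of $Q_\epsilon|_X$. So $\mu_\epsilon$ is the second eigenvalue of $Q_\epsilon|_X$, and it is simple.

\smallskip
\noindent\emph{Step 2: reduction to a matrix.}
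Let $(\mu^N,\xi^N)$ be the second eigenpair of $Q_\epsilon$ on $X_N$ in case (A), and its first eigenpair on $X_N\cap Y$ in case (B). These are Galerkin approximations of the simple eigenpair $(\mu_\epsilon,\xi_\epsilon)$. Hence, once normalized, $\xi^N\to\xi_\epsilon$ in $L^2$, and $\xi^N=\sum v_i\phi_i$ alternates for large $N$. Relabel the arcs involved in cyclic order, and set
\[
a_{ij}:=\mu^N\int\phi_i\phi_j-Q_\epsilon(\phi_i,\phi_j).
\]
For $i\ne j$ we have $\phi_i\phi_j=0$, and therefore
\[
a_{ij}=\iint dx\,dy\,\big(\oK(y-x)+R(x,y)+\epsilon\zeta(x)\zeta(y)\big)\phi_i(x)\phi_j(y).
\]
Integrating the inequality of Lemma~\ref{l:kernel} against $\phi_i\otimes\phi_j\otimes\phi_k\otimes\phi_l$ gives \eqref{mult} in case (A) and \eqref{add} in case (B). The other hypotheses of Lemma~\ref{l:matrix} hold by the choice of $\mu^N$. Thus $v$ does not alternate, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
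Adding a constant to $V$, we may assume that the second eigenvalue is $0$. Weak periodic solutions of $\LL_K\phi=V\phi$ are bounded and belong to $C^\alpha$ for every $\alpha<2s$, by \cite[Proposition 7.1 and Theorem 8.1]{CCM}. Now apply Proposition~\ref{p:osc} with $R=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

We say that a function \emph{has one crest} if $\T$ splits into two arcs, one of them possibly a point, such that the function is a.e.\ nondecreasing on the first and nonincreasing on the second. This property is preserved under a.e.\ convergence, as one sees by extracting convergent endpoints.

We will show that $u$ has one crest and then obtain its symmetry by rotating a reflection axis. The second step adapts the moving plane arguments known for periodic waves with a single crest; see Constantin and Escher~\cite{CE} and Bruell and Pei~\cite{BP}. For $z\in\T$, set
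\[
I_z:=(z,z+\pi),\qquad w_z(x):=u(2z-x)-u(x),\qquad K_z(x,y):=\oK(x-y)-\oK(x+y-2z).
\]
Since $\oK$ is decreasing in $(0,\pi)$, we have $K_z>0$ in $I_z\times I_z$.

\begin{lemma}\label{l:rotate}
Let $u\in L^2(\T)$ have one crest and not be symmetric decreasing. Then there are points $z_j\to z_0$ such that $w_{z_0}\le0$ and $w_{z_0}\not\equiv0$ in $I_{z_0}$, while each $w_{z_j}$, $j\geq1$, changes sign in $I_{z_j}$.
\end{lemma}

\begin{proof}
Up to null sets, the superlevel sets of $u$ with measure in $(0,2\pi)$ are nested arcs. Lift them to nested intervals of $\R$. Any two of their midpoints are at distance less than $\pi$. If $w_z\equiv0$ for some $z$, all the midpoints would lie in $z+\pi\Z$. They would then coincide, and $u$ would be symmetric decreasing. Hence no $w_z$ vanishes identically.

Let $\Sigma:=\{z:w_z\le0\text{ a.e.\ in }I_z\}$, a closed set. The midpoints lie in some interval $[z,z+\pi]$, and then $z\in\Sigma$. On the other hand, $z$ and $z+\pi$ cannot both belong to $\Sigma$. Therefore $\Sigma$ has a boundary point $z_0$. Take $z_j\notin\Sigma$ with $z_j\to z_0$. Since $z_0+\pi\notin\Sigma$, also $z_j+\pi\notin\Sigma$ for large $j$. This means that $w_{z_j}$ changes sign in $I_{z_j}$.
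\end{proof}

The next lemma provides the penalization.

\begin{lemma}\label{l:penalty}
Let $\eta>0$, and let $\OO$ be the set of translates of $u\in L^2(\T)$. There is a translation invariant $C^2$ functional $P:L^2(\T)\to[0,+\infty)$ whose zero set is $\OO$ and such that, for every $v$, the gradient $\nabla P(v)$ is smooth and $D^2P(v)$ has an integral kernel with $C^2(\T^2)$ norm less than $\eta$.
\end{lemma}

\begin{proof}
Let $\Pi_N$ be the projection onto the trigonometric polynomials of degree at most $N$. On this finite dimensional space choose a smooth function $P_N\ge0$, constant outside a ball, whose zero set is the compact set $\Pi_N\OO$. Averaging over translations, we make $P_N$ invariant. Set $P:=\sum_N\epsilon_NP_N\circ\Pi_N$. The statements on the derivatives hold if the numbers $\epsilon_N>0$ are small enough. If $P(v)=0$, then for each $N$ we have $\Pi_Nv=\Pi_Nu(\cdot+z_N)$ for some $z_N\in\T$. A convergent subsequence of $(z_N)$ gives $v\in\OO$.
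\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} $(a)$]
Let $u$ be a local constrained minimizer, with radius $r$, and let $M:=\|u\|_{L^\infty}$. Take $\eta$ from Lemma~\ref{l:kernel}, and $\OO$ and $P$ from Lemma~\ref{l:penalty}. Since $\OO$ is compact in $H^s$, the set $\UU:=\{v:\dist_{H^s}(v,\OO)\le r\}$ is weakly sequentially compact. By translation invariance, $u$ minimizes $\EE_K$ among the bounded elements of $\UU$ which satisfy the constraint.

\smallskip
\noindent\emph{Step 1: approximation.}
Choose $G_n,\tG_n\in C_c^\infty(\R)$ converging uniformly in $\R$ to functions which agree with $G$ and $\tG$ in $[-M,M]$. In case (B) take instead $\tG_n(t)=t$. Let $W\ge0$ be smooth, with zero set $[-M,M]$, and equal to $t^2$ for large $|t|$. Let $u_n$ minimize in $\UU$ the weakly lower semicontinuous functional
\[
\JJ_n(v):=\frac12[v]_K^2-\int G_n(v)+n\int W(v)+n\Big(\int\tG_n(v)-\int\tG_n(u)\Big)^2+P(v).
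\]
Along a subsequence, $u_n\to u_\infty\in\UU$ weakly in $H^s$, strongly in $L^2$, and a.e. Since $\JJ_n(u_n)\le\JJ_n(u)\to\EE_K(u)$, the limit satisfies $|u_\infty|\le M$ and the constraint. Moreover,
\[
\limsup_{n\to\infty}\frac12[u_n]_K^2-\int G(u_\infty)+P(u_\infty)\le\EE_K(u)\le\EE_K(u_\infty).
\]
Hence $P(u_\infty)=0$ and $[u_n]_K\to[u_\infty]_K$. Thus $u_n$ converges strongly to a translate of $u$, and it lies in the interior of $\UU$ for large $n$.

\smallskip
\noindent\emph{Step 2: $u$ has one crest.}
For large $n$ the first variation gives
\begin{equation}\label{EL}
\LL_Ku_n=f_n(u_n)-\nabla P(u_n),\qquad f_n:=G_n'-nW'+\theta_n\tG_n',
\end{equation}
for some $\theta_n\in\R$. The function $f_n$ is smooth, and all its derivatives are bounded. Hence $u_n\in H^\beta$ implies $f_n(u_n)\in H^\beta$, and then $u_n\in H^{\beta+2s}$. It follows that $u_n$ is smooth. Set
\[
Q_n(\xi):=[\xi]_K^2-\int f_n'(u_n)\xi^2+D^2P(u_n)(\xi,\xi).
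\]
The second variation of $\JJ_n$ at $u_n$ is $Q_n(\xi)+2n(\int\tG_n'(u_n)\xi)^2$, and it is nonnegative. So $Q_n$ has at most one negative eigenvalue, and in case (B) it is nonnegative on functions of zero mean.

Since $P$ is translation invariant, every translate of $u_n$ solves \eqref{EL}. Differentiating with respect to the translation, we get $Q_n(u_n',\xi)=0$ for all $\xi$. By Proposition~\ref{p:osc}, $u_n'$ does not alternate. Thus $u_n$ has one crest, and so does $u$.

\smallskip
\noindent\emph{Step 3: symmetry.}
Suppose that $u$ is not symmetric decreasing, and take $z_j\to z_0$ from Lemma~\ref{l:rotate}. Let $u^z$ be the polarization of $u$, as in \cite{Baernstein}: it equals the larger of $u(x)$ and $u(2z-x)$ for $x\in I_z$, and the smaller elsewhere. It is equimeasurable with $u$. Grouping the four pairs obtained from $(x,y)\in I_z\times I_z$ by reflection gives the usual identity
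\[
[u^z]_K^2=[u]_K^2-2\int_{I_z}dx\int_{I_z}dy\,w_z^+(x)w_z^-(y)K_z(x,y).
\]
Hence $u^{z_j}$ satisfies the constraint, $[u^{z_j}]_K<[u]_K$, and $\EE_K(u^{z_j})<\EE_K(u)$. We also have $u^{z_j}\to u^{z_0}=u$ in $L^2$. Together with the bound on the semi-norms, this gives $u^{z_j}\to u$ in $H^s$, which contradicts \eqref{locmin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} $(b)$]
By \cite[Theorem 1.7]{CCM}, $u'\in C^{\alpha}$ for some $\alpha>2s$, and so $\LL_Ku'=f'(u)u'$ pointwise. By Proposition~\ref{p:osc} with $R=0$, the function $u$ has one crest.

We will use the strong maximum principle of \cite[Theorem 1.6]{CCM}, which we recall. Let $w\in C^\alpha(\T)$ be odd about $z$ and solve $\LL_Kw=c(x)w$ with $c$ bounded. If $w\le0$ and $w\not\equiv0$ in $I_z$, then $w<0$ in $I_z$. Indeed, at a zero $x\in I_z$ we would have $\LL_Kw(x)=-\int_{I_z}dy\,w(y)K_z(x,y)>0$.

Suppose that $u$ is not symmetric decreasing, and take $z_j\to z_0$ from Lemma~\ref{l:rotate}. Each $w_z$ solves $\LL_Kw_z=c_zw_z$, with $|c_z|\le C$ uniformly in $z$. Hence $w_{z_0}<0$ in $I_{z_0}$. The functions $\xi_j:=w_{z_j}^+\chi_{I_{z_j}}$ are therefore Lipschitz and nonzero, and $|\{\xi_j\ne0\}|\to0$. We now argue as in the maximum principle for small domains \cite{BN}. With $z=z_j$,
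\[
\langle w_z,\xi_j\rangle_K=[\xi_j]_K^2+\int_{I_z}dx\int_{I_z}dy\,\xi_j(x)\Big(\xi_j(y)\oK(x+y-2z)+w_z^-(y)K_z(x,y)\Big)\ge[\xi_j]_K^2.
\]
Thus $[\xi_j]_K^2\le C\|\xi_j\|_{L^2}^2$. The functions $\xi_j/\|\xi_j\|_{L^2}$ are then precompact in $L^2$ and tend to zero in measure, which is absurd.

So, after a translation, $u$ is even and $u'\le0$ in $(0,\pi)$. The strong maximum principle applied to $u'$ gives $u'<0$ there.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{s:counter}

All three examples are close to one step function. We first pass from a finite dimensional problem to local minimizers taking four values. We then smooth these by the method of Kohn and Sternberg~\cite{KS}.

Fix $0<\ell<\pi/7$ and $\tau>0$, and let
\[
Z:=\{-\tau,0,1,1+\tau\},\qquad(x_1,x_2,x_3,x_4):=(0,5\ell,6\ell,7\ell),
\]
\[
u_0:=\chi_{(x_1,x_2)}-\tau\chi_{(x_2,x_3)}+(1+\tau)\chi_{(x_3,x_4)}.
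\]
The jumps of $u_0$ at $x_1,\dots,x_4$ consist, respectively, of $1,2,3,2$ \emph{steps} between consecutive elements of $Z$. Given a small $y=(y_{i,k})\in\R^8$ with $y_{i,k}\le y_{i,k+1}$, let $u_y$ be obtained from $u_0$ by moving the $k$-th step of the $i$-th jump to $x_i+y_{i,k}$. We write $|y|:=\max|y_{i,k}|$. We call $y$ \emph{rigid} if $y_{i,k}=y_i$ does not depend on $k$.

Given smooth functions $\tG_1,\dots,\tG_\nu$, each compactly supported or linear, let $\Gamma$ be the set of those $y$ with $y_{1,1}=0$ and $\int\tG_j(u_y)=\int\tG_j(u_0)$ for all $j$. These conditions are linear, so near the origin $\Gamma$ is a closed polyhedral cone.

In the next two lemmas, $0<\sigma<1/2$ and $\sigma\le s$. The kernel $K$ satisfies the upper bound in \eqref{bounds}, and $\oK(t)$ is comparable to $t^{-1-2\sigma}$ in $(0,\pi)$. We take $G\in C_c^\infty(\R)$ and assume that, for some $0<\rho\le\ell/20$,
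\begin{equation}\label{trap}
\EE_K(u_y)>\EE_K(u_0)\quad\text{for all $y\in\Gamma$ with $|y|=\rho$.}
\end{equation}
Let $e_0$ be the minimum of $\EE_K(u_y)$ over $y\in\Gamma$, $|y|\le\rho$. Let $\MM$ be the set of all translates of the functions $u_y$ attaining it. This set is compact in $L^1$.

\begin{lemma}\label{l:hard}
There is $\delta>0$ with the following property. If $v:\T\to Z$ satisfies $\int\tG_j(v)=\int\tG_j(u_0)$ for all $j$, $\dist_{L^1}(v,\MM)\le\delta$, and $\EE_K(v)\le e_0$, then $v\in\MM$.
\end{lemma}

\begin{proof}
After a translation, $\|v-u_{y^0}\|_{L^1}\le\delta$ for a minimizing $y^0$. Fix Lipschitz functions $0\le\zeta_i\le1$, equal to $1$ for $|x-x_i|\le\ell/3$ and supported in $|x-x_i|<\ell/2$. We call \emph{layers} of $v$ the three nested sets $\{v\ge t\}$, $t\in\{0,1,1+\tau\}$.

Define $\bar v=u_y$ as follows. For each layer $E$ of $v$, the corresponding layer $\bar E$ of $\bar v$ satisfies
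\begin{equation}\label{match}
\int\zeta_i\chi_{\bar E}=\int\zeta_i\chi_E\quad\text{whenever $\bar E$ has an endpoint near $x_i$.}
\end{equation}
This determines $y$, with the correct ordering of the steps, and $|y-y^0|\le C\delta$. Let $m\le C\delta$ be the largest of the three measures $|E\triangle\bar E|$. We claim that
\begin{equation}\label{clean}
[v]_K^2\ge[\bar v]_K^2+c\,m^{1-2\sigma}-Cm,
\end{equation}
with positive constants independent of $v$ and $\delta$.

Write $D_hE(x):=\chi_E(x+h)-\chi_E(x)$. We have $[v]_K^2=\int_0^\pi dh\,\oK(h)\|v(\cdot+h)-v\|_{L^2}^2$. The squared norm is a combination, with positive coefficients, of the integrals $\int D_hE\,D_hF$ over pairs of layers $F\subset E$. The range $h\ge\ell/10$ contributes $O(m)$ to $[v]_K^2-[\bar v]_K^2$, so let $h<\ell/10$.

Since the layers are nested, $D_hE\,D_hF\ge0$. Suppose that $\bar E$ and $\bar F$ both have a left endpoint near $x_i$, at mutual distance $d_i$. Then $D_hE\,D_hF\ge\chi_F(\cdot+h)-\chi_E$. By \eqref{match} and the Lipschitz bound on $\zeta_i$,
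\[
\int\zeta_i\big(\chi_F(\cdot+h)-\chi_E\big)=\int\zeta_i\big(\chi_{\bar F}(\cdot+h)-\chi_{\bar E}\big)+O(mh)=h-d_i+O(mh).
\]
Right endpoints are treated symmetrically. Summing over $i$,
\begin{equation}\label{pairs}
\int D_hE\,D_hF\ge\sum_i(h-d_i)^+-Cmh=\int D_h\bar E\,D_h\bar F-Cmh.
\end{equation}
The error is integrable against $\oK$, because $\sigma<1/2$.

Now let $E$ be a layer with $|E\triangle\bar E|=m$. Let $\zeta:=\sum\pm\zeta_i$, summed over the endpoints of $\bar E$, with the plus sign at left endpoints. For $F=E$, the same computation improves \eqref{pairs} to
\[
\int|D_hE|\ge\int|D_h\bar E|+\omega(h)-Cmh,\qquad\omega(h):=\int\big(|D_hE|-\zeta D_hE\big).
\]
The integrand of $\omega$ is nonnegative. Thus \eqref{clean} will follow from $\int_0^{4m}\omega\ge cm^2$, which we regard as an integral over pairs of points $(x,x+h)$.

Let $S$ be the part of $E\triangle\bar E$ at distance greater than $2m$ from $\partial\bar E$. Suppose that $|S|\ge m/10$. For $x\in S$, each of the intervals $(x-2m,x)$ and $(x,x+2m)$ contains a set of measure at least $m$ on which $\chi_E\ne\chi_E(x)$. The resulting pairs give opposite signs of $D_hE$ on the two sides, while $\zeta$ varies only by $O(m)$. On one of the sides the integrand is therefore at least $1/2$, and the bound follows.

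Suppose instead that $|S|<m/10$. Since $\bar E$ has at most four endpoints, $E\triangle\bar E$ has measure at least $m/5$ within distance $2m$ of one of them. By \eqref{match}, both $E\setminus\bar E$ and $\bar E\setminus E$ have measure at least $m/20$ there. For a pair with one point in each of these two sets, the integrand equals $2$. This completes the proof of \eqref{clean}.

Finally, move the last three jumps of $\bar v$ rigidly, by $O(m)$, so that the new function is equimeasurable with $v$. This leaves $\|\bar v(\cdot+h)-\bar v\|_{L^2}$ unchanged for $h<\ell/10$, and hence changes $[\bar v]_K^2$ by $O(m)$. The new function is a translate of $u_{y'}$, with $y'\in\Gamma$ and $|y'-y^0|\le C\delta$. By \eqref{trap}, the minimizing $y^0$ form a compact subset of $\{|y|<\rho\}$. So $|y'|\le\rho$ if $\delta$ is small, and
\[
e_0\ge\EE_K(v)\ge\EE_K(u_{y'})+c\,m^{1-2\sigma}-Cm\ge e_0+c\,m^{1-2\sigma}-Cm.
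\]
For small $\delta$ this forces $m=0$, and then $v\in\MM$.
\end{proof}

\begin{lemma}\label{l:smooth}
There are $\theta>0$ and a smooth potential for which the kernel $K+\theta t^{-1-2s}$ and the functions $\tG_j$ admit a function $u$ as in Theorem~\ref{thm:counter}. If $K$ satisfies both bounds in \eqref{bounds}, one may take $\theta=0$.
\end{lemma}

\begin{proof}
Let $W\ge0$ be smooth, with zero set $Z$, and equal to $t^2$ for large $|t|$. Set $K_n:=K+\theta_nt^{-1-2s}$ and
\[
\JJ_n(v):=\frac12[v]_{K_n}^2-\int G(v)+n\int W(v)+n\sum_{j=1}^\nu\Big(\int\tG_j(v)-\int\tG_j(u_0)\Big)^2.
\]
Let $v_n$ be the mollification, at scale $n^{-2}$, of a fixed element of $\MM$. Choose $\theta_n>0$ so small that $\JJ_n(v_n)\to e_0$, or take $\theta_n=0$ if $K$ satisfies both bounds.

Let $u_n$ minimize $\JJ_n$ in $\{v\in H^s:\dist_{L^1}(v,\MM)\le\delta\}$. The sequence $(u_n)$ is bounded in $H^\sigma$, so a subsequence converges in $L^2$. Its limit satisfies the hypotheses of Lemma~\ref{l:hard}, and hence belongs to $\MM$. Therefore, for large $n$ in the subsequence, $u_n$ is a local minimizer of $\JJ_n$ in $H^s$. In particular, it is a local minimizer of the energy with kernel $K_n$ and potential $G-nW$ under the constraints $\int\tG_j(v)=\int\tG_j(u_n)$. The argument following \eqref{EL}, now with $P=0$, shows that $u_n$ is a smooth solution of a semilinear equation and has Morse index at most $\nu$.

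No element of $\MM$ is even about a point. Indeed, the sets where it equals $-\tau$ and $1+\tau$ are two arcs whose midpoints are neither equal nor antipodal. By compactness, $u_n$ is not even about any point if $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
It remains to verify \eqref{trap} in each case.

\medskip
\noindent\underline{\emph{Cases $(a)$ and $(b)$}\,:}
Take $\tau=1$ and $K(t):=K_0(t)+\epsilon\,t^{-1-2\sigma}e^{-t}$, with a bounded kernel $K_0$ given below. If $y=0$ is a strict local minimum of $\EE_{K_0}(u_y)$ in $\Gamma$, then \eqref{trap} holds for a small $\rho$ and all small $\epsilon>0$.

Let $(q_i):=(1,-2,3,-2)$ be the jumps of $u_0$, and let $p_i:=(\oK_0*u_0)(x_i)$. Since $\oK_0$ is even, $\sum q_ip_i=0$. Define $H$ on $Z$ by
\[
H(-1):=p_1-2p_2,\qquad H(0):=0,\qquad H(1):=p_1,\qquad H(2):=2p_4,
\]
and choose $G$ with $G(t)=\frac12t^2\int\oK_0-H(t)$ on $Z$. Then
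\[
\EE_{K_0}(u_y)=-\frac12\int u_y\,(\oK_0*u_y)+\int H(u_y).
\]
In both examples $\oK_0$ is continuous near the points $x_j-x_i$, so this is a $C^2$ function of $y$ near $0$.

By construction, $H_i(t):=H(t)-p_it$ takes equal values at the two ends of the $i$-th jump. If $t_0,\dots,t_n$ are the values crossed by that jump, its contribution to the differential at $y=0$ is
\[
\sum_{k=1}^n\big(H_i(t_{k-1})-H_i(t_k)\big)y_{i,k}=\sum_{k=1}^{n-1}\big(H_i(t_k)-H_i(t_0)\big)(y_{i,k+1}-y_{i,k}).
\]
The successive slopes of $H$ are $2p_2-p_1$, $p_1$, and $2p_4-p_1$. Hence, if
\begin{equation}\label{order}
p_2>p_1>p_4,
\end{equation}
then $H$ is strictly concave on $Z$. In that case the differential is nonnegative on $\Gamma$, and it vanishes only for rigid $y$. For rigid $y$, the Hessian is
\[
\mathcal Q(y)=\sum_{i<j}q_iq_j\,\oK_0(x_j-x_i)(y_i-y_j)^2.
\]
So it suffices to check \eqref{order} and that $\mathcal Q>0$ at the nonzero rigid elements of $\Gamma$. In both cases we take $\tG_1(t)=t$. For rigid $y$ with $y_1=0$, this constraint reads $3y_3=2y_2+2y_4$.

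For $(a)$, let $K_0:=\chi_{(0,3\ell)}+2\chi_{(0,27\ell/4)}$. Then $(p_i)=\ell\,(14,16,15,27/2)$, which satisfies \eqref{order}. Using the constraint,
\begin{align*}
\mathcal Q(y)&=-4y_2^2+6y_3^2-18(y_2-y_3)^2-18(y_3-y_4)^2+12(y_2-y_4)^2\\
&=\tfrac23(y_2-2y_4)^2+2y_4^2.
\end{align*}
The kernel given by Lemma~\ref{l:smooth} is the sum of $K_0$ and a log-convex kernel satisfying \eqref{bounds}. It is decreasing, and by Lemma~\ref{l:kernel} so is its periodization in $(0,\pi)$.

For $(b)$, let $K_0(t):=e^{-t}$, so that $\oK_0(t)=\cosh(\pi-|t|)/\sinh\pi=\coth\pi-|t|+O(t^2)$. Then
\[
(p_i)=6\ell\coth\pi\;(1,1,1,1)-\ell^2\,(20,15,18,22)+O(\ell^3),
\]
and \eqref{order} holds for small $\ell$. Choose $\tG_2$ equal to $1$ at $\pm1$, and to $0$ at $0$ and $2$. For rigid $y$, this constraint reads $y_3=0$. Thus the rigid elements of $\Gamma$ are the multiples of $(0,1,0,-1)$. At this vector the constant $\coth\pi$ contributes $-(\sum q_iy_i)^2\coth\pi=0$ to $\mathcal Q$, and
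\[
\mathcal Q=(10+14+6+6-32)\,\ell+O(\ell^2)=4\ell+O(\ell^2)>0
\]
for small $\ell$. The final kernel $e^{-t}+\epsilon t^{-1-2\sigma}e^{-t}+\theta t^{-1-2s}$ is completely monotonic.

\medskip
\noindent\underline{\emph{Case $(c)$}\,:}
Take $K(t)=c_st^{-1-2s}$, $\sigma=s$, and $G=0$. Choose three constraints which fix the measures of the three layers. Then $\Gamma$ does not depend on $\tau$, and its elements satisfy
\[
y_{2,1}\le y_{2,2}=y_{3,1}\le y_{3,2}\le y_{3,3}=y_{4,1}\le y_{4,2},\qquad y_{2,1}=y_{3,2}-y_{4,2}.
\]
Set $\alpha:=y_{4,2}-y_{3,2}\ge0$ and $\beta:=y_{3,2}-y_{2,1}\ge0$. These both vanish only when $y=0$. As $\tau\downarrow0$, the quantity $[u_y]_K^2$ converges uniformly in $y$ to $[\chi_E]_K^2$, where
\[
E=(0,5\ell-\alpha)\cup(6\ell-\alpha+\beta,7\ell+\beta).
\]
Let $\Psi(t):=[\chi_{(0,t)}]_K^2$, so that $\Psi''=-2\oK$. By bilinearity,
\begin{align*}
[\chi_E]_K^2={}&\Psi(5\ell-\alpha)+\Psi(\ell+\beta)+\Psi(\ell+\alpha)+\Psi(7\ell+\beta)\\
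&-\Psi(6\ell-\alpha+\beta)-\Psi(2\ell+\alpha+\beta).
\end{align*}
At $\alpha=\beta=0$, its partial derivatives with respect to $\alpha$ and $\beta$ are
\[
2\int_\ell^{2\ell}\oK-2\int_{5\ell}^{6\ell}\oK\qquad\text{and}\qquad2\int_\ell^{2\ell}\oK-2\int_{6\ell}^{7\ell}\oK.
\]
Both are positive, since $\oK$ is decreasing in $(0,\pi)$. Hence $y=0$ is a strict local minimum of $[\chi_E]_K^2$ in $\Gamma$, and \eqref{trap} holds for a small $\rho$ and all small $\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews, S. Chen, {\em Counterexample to the second eigenfunction having one zero for a non-local Schr\"odinger operator}, arXiv:2507.19016.

\bibitem{Baernstein} A. Baernstein, {\em Symmetrization in analysis}, New Mathematical Monographs 36, Cambridge University Press, 2019.

\bibitem{BN} H. Berestycki, L. Nirenberg, {\em On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

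\bibitem{BP} G. Bruell, L. Pei, {\em Symmetry of periodic traveling waves for nonlocal dispersive equations}, SIAM J. Math. Anal. 55 (2023), 486--507.

\bibitem{Cabre} X. Cabr\'e, {\em Stable solutions to reaction-diffusion elliptic problems}, arXiv:2603.03161.

\bibitem{CCM} X. Cabr\'e, G. Csat\'o, A. Mas, {\em Periodic solutions to integro-differential equations: variational formulation, symmetry, and regularity}, arXiv:2404.06462.

\bibitem{CGS} J. Carr, M. E. Gurtin, M. Slemrod, {\em Structured phase transitions on a finite interval}, Arch. Rational Mech. Anal. 86 (1984), 317--351.

\bibitem{CL} M. Cicalese, G. P. Leonardi, {\em A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012), 617--643.

\bibitem{CJ} K. Claassen, M. Johnson, {\em Nondegeneracy and stability of antiperiodic bound states for fractional nonlinear Schr\"odinger equations}, J. Differential Equations 266 (2019), 5664--5712.

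\bibitem{CE} A. Constantin, J. Escher, {\em Symmetry of steady periodic surface water waves with vorticity}, J. Fluid Mech. 498 (2004), 171--181.

\bibitem{CM} G. Csat\'o, A. Mas, {\em Strict rearrangement inequalities: nonexpansivity and periodic Gagliardo seminorms}, arXiv:2411.15308.

\bibitem{FL} R. Frank, E. Lenzmann, {\em Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.

\bibitem{vdH} H. van der Holst, {\em A short proof of the planarity characterization of Colin de Verdi\`ere}, J. Combin. Theory Ser. B 65 (1995), 269--272.

\bibitem{HJ} V. M. Hur, M. A. Johnson, {\em Stability of periodic traveling waves for nonlinear dispersive equations}, SIAM J. Math. Anal. 47 (2015), 3528--3554.

\bibitem{Kal} K. Kalmanson, {\em Edgeconvex circuits and the traveling salesman problem}, Canad. J. Math. 27 (1975), 1000--1010.

\bibitem{KS} R. V. Kohn, P. Sternberg, {\em Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 69--84.

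\bibitem{LS} L. Lov\'asz, A. Schrijver, {\em Nullspace embeddings for outerplanar graphs}, arXiv:1601.03434.

\end{thebibliography}
\end{document}
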